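# The optimal Monge–Ampère volume of direct images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finski computed the leading term of the Monge–Ampère volume of $\pi_*L^k$ for the $L^2$-metric induced by a positive metric on $L$, and determined when it equals Demailly's upper bound. We compute the optimal value of this leading term for every smooth polarized family. It is the geometric mean of a probability measure $\eta$ defined algebraically. The same measure gives the exact asymptotics of Demailly's Griffiths volume of $\pi_*L^k$, taken over all metrics. We also show that Demailly's bound is asymptotically sharp exactly when the normalized polarization is nef.

## 1. Results

Let $\pi:Y\to B$ be a holomorphic submersion of connected projective manifolds, with connected fibres $X_b$ of dimension $n\ge1$. Put $m=\dim B\ge 1$, $N=n+m$ and $\Gamma=\binom Nm$. Let $L$ be ample on $Y$, and put $v=(L|_{X_b})^n$. For large $k$, $E_k=\pi_*L^k$ is a vector bundle, of rank $r_k\sim vk^n/n!$.

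Throughout, $\omega$ is a Kähler form in $c_1(L)$ with horizontal part $\omega_H$, and $\nu$ is a smooth positive volume form of mass one on $B$. Set
$$\mu_{\omega,b}=\frac{\omega^n|_{X_b}}v,\qquad \mu_\omega=\frac{\omega^n\wedge\pi^*\nu}v,\qquad f_\omega=\frac{\omega_H^m}{\pi^*\nu}.$$
The first two are probability measures, and $f_\omega\mu_\omega=\omega^N/(\Gamma v)$.

For a Hermitian bundle $(E,h)$ of rank $r$ on $B$ with curvature $\Theta$, Demailly [D21, D22] introduced
$$\mathrm{MAVol}(E,h)=\int_B\det(\Theta^T/2\pi)^{1/r},\qquad \mathrm{MAVol}_G(E,h)=\int_B\min_{|e|=1}\big(\langle\Theta e,e\rangle/2\pi\big)^m .$$
Here $h$ is dual Nakano positive in the first case and Griffiths positive in the second. Both are normalized to equal $c_1(E)^m$ when $r=1$. Their suprema over $h$ are denoted $\mathrm{MAVol}(E)$ and $\mathrm{MAVol}_G(E)$.

### Previously known results

For the $L^2$-metrics $h_k$ associated with $\omega$, Finski [F20, Theorem 1.1] proved
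$$\lim_{k\to\infty}\frac{\mathrm{MAVol}(E_k,h_k)}{k^m}=V(\omega):=\int_B\exp\Big(\int_{X_b}\log f_\omega\,d\mu_{\omega,b}\Big)d\nu .\tag{1}$$
The limit does not depend on $\nu$, and is unchanged if $L^k$ is twisted by a fixed bundle. Demailly's bound $\mathrm{MAVol}(E)\le(c_1(E)/r)^m$ gives
$$V(\omega)\le\kappa^m,\qquad \kappa:=\frac{\pi_*\big(c_1(L)^{n+1}\big)}{(n+1)v}.\tag{2}$$
Finski [F20, Theorems 1.3 and 1.5] classified the forms $\omega$ giving equality in (2). They exist only on very special families. For $E_k=S^kF$, they exist exactly when $F$ has a projectively flat Hermitian structure.

Demailly [D22, 2.9–2.10] showed that $\mathrm{MAVol}(E)$ equals his bound if $E$ is numerically projectively flat and $\det E$ is ample with an $r$-th root. For ample line bundles $A_i$ he conjectured
$$\mathrm{MAVol}(A_1\oplus\dots\oplus A_r)=\Big(\prod_i c_1(A_i)^m\Big)^{1/r}.\tag{3}$$

Finski [F24] later solved the optimization problem for the *trace* of $\omega_H$ against a fixed Kähler form, using the Harder–Narasimhan slopes of $E_k$; see also [HC, Z]. Trace and determinant agree when $m=1$, so the new content below lies in $m\ge2$.

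The equation $f_\omega=\text{const}$ is a degenerate Hessian quotient equation. For Hessian quotient equations there are numerical criteria in the stable and semistable cases [Ch, DP, FLZZ], and results on the minimal slope of the unstable $J$-equation [DMS, Fu, Liu]. To my knowledge, none of these determines
$$V(L):=\sup_\omega V(\omega).$$

### New results

Define the *section slopes* $\sigma_1(E)\ge\dots\ge\sigma_r(E)\ge0$ of a bundle $E$ by
$$\sum_{i=1}^r(\sigma_i(E)-t)_+=\max_{F\subset E}\big(m!\,h^0(B,F)-t\operatorname{rk}F\big),\qquad t\ge0,$$
where $F$ runs over coherent subsheaves. The right side is convex and piecewise affine, has slopes in $\{-r,\dots,0\}$, and vanishes for large $t$. So the $\sigma_i$ exist and are unique. Put
$$\eta_k=\frac1{r_k}\sum_i\delta_{\sigma_i(E_k)/k^m}.$$

Let $\mathcal N$ be the collection of nef classes $\beta=p^*c_1(L)-D$, where $p:Y'\to Y$ is a birational morphism from a projective manifold and $D$ is an effective $\mathbb Q$-divisor. With $X'$ a general fibre of $\pi\circ p$, set
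$$a(\beta)=\frac{\beta^N}{\Gamma v},\quad d(\beta)=\frac{\beta^n\cdot X'}v,\quad M_t(\beta)=a(\beta)-t\,d(\beta),\quad \Phi(t)=\sup_{\beta\in\mathcal N}M_t(\beta).$$

**Theorem A.**

1. The measures $\eta_k$ converge weakly to a probability measure $\eta$ with compact support in $(0,\infty)$, and $\int(x-t)_+\,d\eta(x)=\Phi(t)$ for all $t\ge0$.
2. For all $\nu$, $\omega$ and convex $g:(0,\infty)\to\mathbb R$, we have $\int g(f_\omega)\,d\mu_\omega\ge\int g\,d\eta$. For each $\nu$ there are Kähler forms $\omega_j\in c_1(L)$ with $(f_{\omega_j})_*\mu_{\omega_j}\to\eta$.
3. The optimal constant in (1) is
$$V(L)=\exp\int\log x\,d\eta(x)=\lim_{k\to\infty}\frac1{k^m}\Big(\prod_{i=1}^{r_k}\sigma_i(E_k)\Big)^{1/r_k}.$$

A subsheaf of rank $s$ of $\bigoplus A_i$ injects into a sum of $s$ of the $A_i$. Hence the section slopes of $\bigoplus A_i$ are the numbers $m!\,h^0(A_i)$. Part 3 is thus an asymptotic form of (3) for $L^2$-metrics, and it holds with no splitting assumption.

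**Theorem B.** With the supremum taken over all Griffiths positive metrics on $E_k$,
$$\lim_{k\to\infty}k^{-m}\,\mathrm{MAVol}_G(E_k)=\min\operatorname{supp}\eta .$$

**Theorem C.** We have $V(L)\le\min\{\kappa^m,\ L^N/(\Gamma v)\}$. Moreover, $V(L)=\kappa^m$ if and only if $c_1(L)-\pi^*\kappa$ is nef.

**Corollary D.** Let $F$ be dual Nakano positive of rank $r\ge2$, and let $s_m(F)=c_1(\mathcal O_{\mathbb P(F^*)}(1))^{m+r-1}$. Then
$$\mathrm{MAVol}(F)\le V(\mathcal O_{\mathbb P(F^*)}(1))\le s_m(F)\Big/\binom{m+r-1}m .$$
If $\mathrm{MAVol}(F)=(c_1(F)/r)^m$, then $F$ is numerically projectively flat.

The last statement is a converse to [D22, Proposition 2.9]. For $T_{\mathbb P^2}$ the new bound is $2$, while Demailly's is $9/4$.

Theorem A optimizes over $L^2$-metrics. I do not prove that arbitrary dual Nakano positive metrics on $E_k$ cannot do better, and I do not prove (3) itself. Section 8 adds a routine complement: (1) is the first term of a complete asymptotic expansion.

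**Method.** The main step is Proposition 2, a nonlinear analogue of the transcendental Morse inequality of [T26], proved by a different method. Three ideas are borrowed.

- The passage from viscosity to pluripotential supersolutions follows Guedj–Lu–Zeriahi [GLZ].
- The regularization is Demailly's [D92], with the Bergman metric estimate of [FLZZ, §2], which builds on [Liu]. Our cone is not defined by eigenvalues, so we include the argument.
- The gluing in §5 is a discrete version of the Legendre transform in [RWN].

## 2. Preliminaries

Write $dd^c=\frac i{2\pi}\partial\bar\partial$ and $\theta_\varphi=\theta+dd^c\varphi$. In coordinates we identify $(1,1)$-forms with Hermitian matrices, so that $dd^c|z|^2=I$.

Let $(Z,\theta)$ be a connected compact Kähler manifold of dimension $N$, and let $\rho:Z\to B$ be holomorphic. For a positive form $H$ at $z\in Z$, put
$$q_z(H)=\Gamma\,\frac{H^n\wedge\rho^*\nu}{H^N}.$$
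This is a polynomial in the entries of $H^{-1}$, with coefficients smooth in $z$. It vanishes at critical points of $\rho$. Elsewhere it equals $\nu/H_{\rm hor}^m$, where
$$H_{\rm hor}(U)=\min\{H(\xi):d\rho(\xi)=U\}\tag{4}$$
is the horizontal part. Both $H\mapsto H_{\rm hor}$ and $\det^{1/m}$ are concave and increasing. Hence $q_z$ is convex, decreasing and homogeneous of degree $-m$. On $Y$ we have $q(\omega)=1/f_\omega$.

We use the following standard facts.

**(P1) Regularized maxima** [DB, I.5.18]. The regularized maximum $\max_\gamma(\varphi_i)$ of smooth functions is smooth and lies between $\max\varphi_i$ and $\max\varphi_i+\gamma$. It ignores terms lying more than $2\gamma$ below the maximum. The form $\theta_{\max_\gamma(\varphi_i)}$ dominates a convex combination of the remaining $\theta_{\varphi_i}$. So it preserves positivity and upper bounds for $q$.

**(P2) Bedford–Taylor theory** [GZ, Chapters 3–4]. Products of bounded $\theta$-psh functions are local in the plurifine topology. If uniformly bounded $\theta$-psh functions $\varphi_j$ converge to $\varphi$ in capacity and $\chi$ is continuous, then $\chi(\varphi_j)\theta_{\varphi_j}^l\to\chi(\varphi)\theta_\varphi^l$ weakly. Monotone convergence almost everywhere implies convergence in capacity.

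**(P3) Envelopes** [T18, CZ]. For smooth $h$, the largest $\theta$-psh function $P\le h$ is $C^{1,1}$. Almost everywhere, $\theta_P=\theta_h$ on $\{P=h\}$ and $\theta_P^N=0$ on $\{P<h\}$.

**(P4) Analytic singularities.** We say that a $\theta$-psh function $w$ has analytic singularities if it is smooth on $\{w>-\infty\}$ and locally equals $c\log\sum|g_i|^2+O(1)$. Here $c\in\mathbb Q_{>0}$, and the $g_i$ generate a coherent ideal sheaf on $Z$. On a log resolution $p$ we have $p^*\theta_w=[D]+T$, where $T\geq 0$ has bounded potentials. The class $\beta_w=p^*[\theta]-D$ is nef. The integrals of $\theta_w^N$ and $\theta_w^n\wedge\rho^*\nu$ over $\{w>-\infty\}$ are the corresponding intersection numbers of $\beta_w$, and $\beta_w^N\le[\theta]^N$.

## 3. Counting sections of subsheaves

Put $\Phi_k(t)=\int(x-t)_+\,d\eta_k$. By definition,
$$\Phi_k(t)=\max_{F\subset E_k}\Big(\frac{m!\,h^0(F)}{k^mr_k}-t\,\frac{\operatorname{rk}F}{r_k}\Big).$$

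**Proposition 1.** Given $\omega$ and $\nu$, there are $\varepsilon_k\to0$ such that, for all $t\ge0$,
$$\Phi_k(t)\le\int_Y\big((1+\varepsilon_k)^2f_\omega-t\big)_+\,d\mu_\omega .$$

*Proof.* Drop the index $\omega$, and give $L$ a metric with curvature $\omega$. For $s\in H^0(X_b,L^k)$ put $\|s\|_b^2=\int_{X_b}|s|^2f^{-1}d\mu_b$. We claim that there are $\varepsilon_k\downarrow0$, independent of $b$ and of $x\in X_b$, such that
$$|s(x)|^2\le(1+\varepsilon_k)\,r_kf(x)\,\|s\|_b^2\qquad\text{for }s\in H^0(X_b,L^k),\tag{5}$$
$$\|s\|_b^2\le(1+\varepsilon_k)\frac{k^m}{m!}\int_Y|s|^2d\mu\qquad\text{for }s\in H^0(Y,L^k).\tag{6}$$

We argue as in [Be]. Let $\iota$ be a holomorphic immersion of a neighbourhood of $0\in\mathbb C^l$, and let $H=\iota^*\omega(0)$. In a suitable frame, the weight of $\iota^*L$ is $H(w)+O(|w|^3)$. The submean inequality on the $H$-ball $D_k$ of radius $k^{-2/5}$ gives
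$$|s(\iota(0))|^2\le(1+o(1))\,k^l\int_{D_k}|s\circ\iota|^2\,\frac{H^l}{l!},$$
uniformly for $\iota$ in a compact family. Taking for $\iota$ a chart of $X_b$ gives (5).

For (6), choose coordinates $(z,w)$ with $\pi(z,w)=w$ and $X_b=\{w=0\}$. Let $\iota_z(w)=(z+J(z)w,w)$ be tangent to the horizontal space at $(z,0)$. Then
$$\frac{|s(z,0)|^2}{f(z,0)}\le(1+o(1))\frac{k^m}{m!}\int_{D_k}|s(\iota_z(w))|^2\,d\nu(w).$$
The map $(z,w)\mapsto\iota_z(w)$ is a diffeomorphism near $w=0$, and it pulls $\mu$ back to $(1+O(|w|))\,d\mu_b(z)\,d\nu(w)$. Integrating in $z$ with a partition of unity gives (6).

Now let $F\subset E_k$, and let $(s_j)$ be an $L^2(\mu)$-orthonormal basis of $H^0(B,F)\subset H^0(Y,L^k)$. The restrictions $s_j|_{X_b}$ span a space $W_b$ of dimension at most $\operatorname{rk}F$. Its Bergman function
$$K_b(x)=\sup\{|s(x)|^2:s\in W_b,\ \|s\|_b\le1\}$$
satisfies $\int K_bf^{-1}d\mu_b=\dim W_b$. By (6) and then (5),
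$$g:=\frac{m!\sum_j|s_j|^2}{(1+\varepsilon_k)^2k^mr_kf}\le\frac{K_b}{(1+\varepsilon_k)r_kf}\le1\quad\text{on }X_b.$$
In particular $\int g\,d\mu\le\operatorname{rk}F/r_k$. Therefore
$$\frac{m!\,h^0(F)}{k^mr_k}-t\,\frac{\operatorname{rk}F}{r_k}\le\int\big((1+\varepsilon_k)^2f-t\big)g\,d\mu .$$
Since $0\le g\le1$, the proposition follows. ∎

## 4. A Morse inequality for subsolutions

Keep $(Z,\theta,\rho)$ as in §2 and fix $t>0$. Define the signed measure
$$Q(\varphi)=\frac1v\Big(\frac{\theta_\varphi^N}\Gamma-t\,\theta_\varphi^n\wedge\rho^*\nu\Big).$$
Its total mass $M$ is the same for all bounded $\theta$-psh functions $\varphi$.

**Proposition 2.** Suppose $M>0$. There are $\theta$-psh functions $w_j$ with analytic singularities, and $\varepsilon_j\to0$, such that
$$\theta_{w_j}>0\quad\text{and}\quad t\,q(\theta_{w_j})\le1+\varepsilon_j\quad\text{on }\{w_j>-\infty\},$$
$$\liminf_j\int_{\{w_j>-\infty\}}Q(w_j)\ge M.$$
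Moreover, either all $w_j$ are smooth on $Z$, or there is a point at which their Lelong numbers have positive lower limit.

*Proof.* **Step 1: a truncated Perron envelope.** For an integer $R\ge1$, let
$$\mathcal S_R=\big\{\varphi\in C^\infty(Z):\ \varphi<0,\ \theta_\varphi>0,\ \text{and } t\,q(\theta_\varphi)<1\text{ on }\{\varphi\ge-R\}\big\}.$$
This family contains all constants below $-R$. For $\varphi\in\mathcal S_R$, compactness shows that $tq(\theta_\varphi)<1$ on $\{\varphi\ge-R-3\gamma\}$ when $\gamma$ is small. So, by (P1), the regularized maximum of two members, with small enough parameter, is again a member.

Hence $U_R=\sup\mathcal S_R$ is lower semicontinuous, takes values in $[-R,0]$, and is the pointwise limit of an increasing sequence $\varphi_j\in\mathcal S_R$. Its upper semicontinuous regularization $u_R$ is $\theta$-psh. We claim:

$(*)$ If $P$ is smooth near $x$, with $P\le U_R$, $P(x)=U_R(x)<0$ and $\theta_P(x)>0$, then $t\,q_x(\theta_P)\ge1$.

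Suppose not. For small $\gamma$ and $r$, the function $P'=P+\gamma(r^2/2-|z-x|^2)$ satisfies $P'<0$, $\theta_{P'}>0$ and $tq(\theta_{P'})<1$ on $\overline{B(x,r)}$. On the boundary sphere $P'<U_R$, so by compactness $P'<\varphi_j$ there for some $j$. Take a regularized maximum of $P'$ and $\varphi_j$ with small parameter, and extend it by $\varphi_j$ outside the ball. It belongs to $\mathcal S_R$ and exceeds $U_R$ at $x$, a contradiction.

**Step 2: $Q(u_R)\le0$ on the open set $\{u_R<0\}$.** Take coordinate balls $D\Subset D'\Subset D''\Subset\{u_R<0\}$, with $\theta=dd^cg$ near $\overline{D''}$. Fix $\gamma>0$ and put $\Xi=t\rho^*\nu+\gamma\theta^m$. Define
$$G(x,H)=\big(H^N/\Gamma-H^n\wedge\Xi(x)\big)_+\ \text{ if }H\ge0,\qquad G(x,H)=0\ \text{ otherwise}.$$
This function is continuous, because $H^N=0$ on the boundary of the positive cone. It is bounded on each set $\{H\le CI\}$.

Let $\psi=U_R+g$, and consider the inf-convolution
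$$\psi^\varepsilon(x)=\min_{y\in\overline{D''}}\big(\psi(y)+|x-y|^2/\varepsilon\big).$$
It is semiconcave, so it has a second order Taylor expansion almost everywhere. Let $x\in D'$ be such a point, with $H=dd^c\psi^\varepsilon(x)>0$, and let $y$ be a minimizer. Then $|x-y|=O(\sqrt\varepsilon)$, and for small $\xi$
$$\psi(y+\xi)-\psi(y)\ge\psi^\varepsilon(x+\xi)-\psi^\varepsilon(x).$$
Apply $(*)$ at $y$, using the Taylor polynomial minus an arbitrarily small multiple of $|\xi|^2$. We get
$$H^N/\Gamma\le t\,H^n\wedge\rho^*\nu(y)\le H^n\wedge\Xi(x),$$
where the last inequality holds for all $H\ge0$ once $\varepsilon$ is small. Thus $G(x,dd^c\psi^\varepsilon(x))=0$ almost everywhere on $D'$.

The Hessians of the mollifications of $\psi^\varepsilon$ are bounded above, and they converge almost everywhere to the pointwise Hessian. By dominated convergence, their $G$-integrals over $D$ tend to $0$. Also, for each $j$, we have $\varphi_j+g-\frac1{2j}\le\psi^\varepsilon\le u_R+g$ when $\varepsilon$ is small.

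Choose a cutoff $\zeta\in C_c^\infty(D',[0,1])$ equal to $1$ on $D$. For a suitable mollification $\psi_j$ of a suitable $\psi^\varepsilon$, the smooth function $h_j=\zeta(\psi_j-g)+(1-\zeta)\varphi_j$ on $Z$ therefore satisfies
$$\varphi_j-\tfrac1j\le h_j\le u_R+\tfrac1j,\qquad\int_DG(x,\theta_{h_j})\le\tfrac1j .$$
Its envelope $P_j$ obeys the same two-sided bound, so $P_j\to u_R$ in capacity. By (P3),
$$\theta_{P_j}^N/\Gamma-\theta_{P_j}^n\wedge\Xi\le G(x,\theta_{h_j})\quad\text{almost everywhere on }D .$$
By (P2), $\theta_{u_R}^N/\Gamma\le\theta_{u_R}^n\wedge\Xi$ on $D$. Letting $\gamma\to0$ completes the step.

**Step 3: removing the truncation.** Fix a continuous $\chi:[-\infty,\infty)\to[0,1]$ equal to $0$ on $[-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put
$$\mathcal J(\varphi)=\int_Z\chi(\varphi)\,Q(\max(\varphi,-3)).$$
Plurifine locality and Step 2 give
$$\mathcal J(u_R)=M-\int_Z(1-\chi(u_R))\,Q(u_R)\ge M>0 .$$
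In particular $\sup u_R\ge-2$. So the $u_R$ decrease, as $R\to\infty$, to a $\theta$-psh function $u\le0$. By (P2),
$$\mathcal J(u)\ge M.\tag{7}$$
Choose $\varphi^{(R)}\in\mathcal S_R$ converging to $u$ in $L^1$. The Lebesgue measure of $\{\varphi^{(R)}<-R\}$ then tends to $0$.

**Step 4: local regularization.** Fix $\delta\in(0,\frac12)$, and put $u'=(1-\delta)u$ and $c_\delta=(1-\delta)^{-m}$. The forms
$$\theta_{(1-\delta)\varphi^{(R)}}=(1-\delta)\theta_{\varphi^{(R)}}+\delta\theta$$
dominate $\delta\theta$. They satisfy $tq\le c_\delta$ outside sets whose measure tends to $0$.

Choose finitely many coordinate balls $\Omega_i'\Subset\Omega_i''\Subset\Omega_i$ with centres $z_i$, such that the $\Omega'_i$ cover $Z$. Take them so small that, near $\overline{\Omega_i}$,
$$\theta=dd^cg_i,\qquad \tfrac12I\le\theta\le2I,\qquad t\,|q_z(H)-q_{z_i}(H)|\le\delta\ \text{ for all }H\ge\tfrac\delta4I .$$
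The last condition can be met because $H^{-1}$ stays bounded.

The function $q_{z_i}$ is convex, and bounded on $\{H\ge\frac\delta2I\}$. Apply Jensen's inequality and let $R\to\infty$. This shows that the Hessian $H$ of any mollification of $g_i+u'$ satisfies $H\ge\frac\delta2I$ and $tq_{z_i}(H)\le c_\delta+\delta$. Choose $A$ so large that, for all such $H$, the matrix $(H^{-1}+A^{-1}I)^{-1}$ lies in
$$\mathcal C_i=\{H'\ge\tfrac\delta4I:\ t\,q_{z_i}(H')\le c_\delta+2\delta\}.$$
This set is closed, convex, and stable under adding semipositive matrices.

Put $s_i=g_i+A|z|^2$. Let $K_i$ be the diagonal Bergman kernel of $\Omega_i$ for the weight $e^{-k(u'+s_i)}$, and set
$$w_{i,k}=k^{-1}\log K_i-s_i .$$
We claim that $\theta_{w_{i,k}}\in\mathcal C_i$ wherever $K_i>0$.

Bergman kernels converge locally uniformly, with all derivatives, along decreasing sequences of psh weights. So we may replace $g_i+u'$ by a mollification, with Hessian $H$. Fix $x$, and write $T=\theta_{w_{i,k}}(x)$. Let $e$ be the reproducing kernel at $x$, normalized to have norm one. Let $\lambda$ be the probability measure given by $|e|^2$ times the weighted Lebesgue measure.

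For a linear form $\ell$, test the extremal characterization of the Bergman metric $k(T+AI)$ on the function $\ell(z-x)e$. This gives
$$|\ell|^2_{k(T+AI)}\le\|\ell(z-x)e\|^2=\|\overline{\ell(z-x)}\,e\|^2 .$$
By the reproducing property, $\overline{\ell(z-x)}\,e$ is orthogonal to the Bergman space. So Hörmander's estimate bounds the right side by $\int|\ell|^2_{k(H+AI)}\,d\lambda$. Thus
$$(T+AI)^{-1}\le\int(H+AI)^{-1}d\lambda .$$
Since $S+A^2S^{-1}\ge2AI$ for every $S>0$, we obtain
$$T\ge AI-A^2(T+AI)^{-1}\ge\int\big(AI-A^2(H+AI)^{-1}\big)d\lambda=\int(H^{-1}+A^{-1}I)^{-1}d\lambda .$$
This proves the claim. Consequently, where $K_i>0$,
$$\theta_{w_{i,k}}\ge\tfrac\delta8\theta,\qquad t\,q(\theta_{w_{i,k}})\le c_\delta+3\delta .\tag{8}$$

We also use the usual properties of these approximations [D92, Proposition 3.1], [DPS, §2]:

- $w_{i,k}\ge u'-C/k$, and $w_{i,k}\to u'$ in $L^1_{\rm loc}$;
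- the Lelong numbers of $w_{i,k}$ are at least those of $u'$ minus $N/k$;
- $w_{i,k}$ has analytic singularities, given by the multiplier ideal $\mathcal I(ku')$ with coefficient $1/k$.

**Step 5: patching.** Let $x\in\overline{\Omega_i''}\cap\overline{\Omega_l''}$. On a small ball $B(x,r)$ write $s_i-s_l=2\operatorname{Re}\alpha+O(r^2)$, where $\alpha$ is affine holomorphic and the error vanishes at $x$.

Let $F$ have norm one in the $i$-th Bergman space, with $|F(x)|^2=K_i(x)$. For the $l$-th weight, $Fe^{-k\alpha}$ has squared norm at most $e^{Ckr^2}$ on $B(x,r)$. Cut it off, and correct it by Hörmander's theorem with the additional weight $N\log|z-x|^2+|z|^2$. This gives a holomorphic function on $\Omega_l$ with the same value at $x$ and squared norm at most $C_re^{Ckr^2}$. Here $C$ and $C_r$ are independent of $k$ and $x$. Hence
$$w_{l,k}(x)\ge w_{i,k}(x)-Cr^2-k^{-1}\log C_r .$$
Since $r$ is arbitrary, the differences $w_{i,k}-w_{l,k}$ tend to $0$ uniformly on $\overline{\Omega_i''}\cap\overline{\Omega_l''}$, off the common polar set.

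Take $\tau_i\in C_c^\infty(\Omega_i'',[0,1])$ equal to $1$ on $\Omega'_i$. Choose $\gamma\in(0,\delta)$ with $\gamma\,dd^c\tau_i\ge-\delta^2\theta/8$. For large $k$ the differences above are less than $\gamma/2$. Then
$$w(z)=\max\nolimits_{\gamma/8}\{w_{i,k}(z)+\gamma\tau_i(z):\ z\in\Omega_i''\}$$
ignores the $i$-th term near $\partial\Omega''_i$. So $w$ is a $\theta$-psh function on $Z$ with analytic singularities. By (8) and (P1), off its polar set,
$$\theta_w>0,\qquad t\,q(\theta_w)\le c_\delta(c_\delta+3\delta).$$
Taking $k\ge1/\delta$ large enough, we also have $w\ge u-\delta$ and $\|w-u\|_{L^1}=O(\delta)$.

Let $w_j$ be the function obtained for $\delta=\delta_j\downarrow0$. Then
$$u-\delta_j\le w_j\le\big(\sup\nolimits_{l\ge j}w_l\big)^*\downarrow u .$$
So $\max(w_j,-3)\to\max(u,-3)$ in capacity, and $\mathcal J(w_j)\to\mathcal J(u)$. Off the polar set, $Q(w_j)\ge-\varepsilon_j\theta_{w_j}^N/(\Gamma v)$. Therefore
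$$\int_{\{w_j>-\infty\}}Q(w_j)\ge\mathcal J(w_j)-\varepsilon_j\frac{[\theta]^N}{\Gamma v},$$
and (7) gives the mass inequality.

If all Lelong numbers of $u$ vanish, the multiplier ideals are trivial by Skoda's theorem, so the $w_j$ are smooth. Otherwise the Lelong number estimate in Step 4 gives the second alternative. ∎

## 5. Proof of Theorem A

### The measure $\eta$

The classes $0$ and $c_1(L)$ belong to $\mathcal N$. By Kodaira's lemma, each $Y'$ carries an ample class in $\mathcal N$. Taking convex combinations shows that ample classes suffice in the definition of $\Phi$.

For ample $\beta=p^*c_1(L)-D$, consider
$$F_k=(\pi\circ p)_*\big(p^*L^k(-\lceil kD\rceil)\big)\subset E_k .$$
Serre vanishing and Riemann–Roch, on $Y'$ and on a very general fibre, give
$$h^0(F_k)\sim\frac{k^N\beta^N}{N!},\qquad\operatorname{rk}F_k\sim\frac{k^n\,\beta^n\cdot X'}{n!}.$$
So $\liminf\Phi_k(t)\ge M_t(\beta)$. Together with Proposition 1, this gives, for all $\omega$ and $\nu$,
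$$(a(L)-t)_+\le\Phi(t)\le\liminf_k\Phi_k(t)\le\limsup_k\Phi_k(t)\le\int(f_\omega-t)_+\,d\mu_\omega .\tag{9}$$

Now $\int f_\omega\,d\mu_\omega=a(L)$. So the convex function $\Phi$ equals $a(L)-t$ for $t\le\min f_\omega$, and vanishes for $t\ge\max f_\omega$. **Define** $\eta=\Phi''$. It is a probability measure, independent of $\omega$ and $\nu$, with
$$\Phi(t)=\int(x-t)_+\,d\eta,\qquad\int x\,d\eta=a(L),\qquad\operatorname{supp}\eta\subset[\min f_\omega,\max f_\omega].\tag{10}$$
On a compact interval, a continuous convex function is a uniform limit of affine functions plus positive combinations of the functions $(x-t)_+$. Hence (9) and (10) give the inequality in part 2.

### Construction of almost optimal forms

Fix $\nu$ and a Kähler form $\omega_0\in c_1(L)$. Write $\omega_w=\omega_0+dd^cw$, $c=\min f_{\omega_0}$, $c'=\max f_{\omega_0}$ and $\bar\eta(t)=\eta((t,\infty))$.

**Lemma 3.** Let $t,\varepsilon>0$, with $\bar\eta(t)>0$. There is a continuous $\omega_0$-psh function $w:Y\to[-\infty,\infty)$ whose polar set $\Sigma$ is a proper analytic subset, with the following properties. On $Y\setminus\Sigma$ it is smooth, $\omega_w>0$ and $f_{\omega_w}\ge t-\varepsilon$. Moreover,
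$$\mu_{\omega_w}(Y\setminus\Sigma)\ge\bar\eta(t)-\varepsilon .$$

*Proof.* The right derivative of $\Phi$ at $t$ is $-\bar\eta(t)$. Choose $t'>t$ with
$$\frac{\Phi(t)-\Phi(t')}{t'-t}\ge\bar\eta(t)-\frac\varepsilon2 .$$
Since $\Phi(t)>0$, there is an ample $\beta=p^*c_1(L)-D$ in $\mathcal N$ with
$$M_t(\beta)>\max\{0,\ \Phi(t)-\varepsilon(t'-t)/2\}.$$

Apply Proposition 2 to $Z=Y'$, $\rho=\pi\circ p$ and a Kähler form $\theta\in\beta$. By (P4), $\beta_j:=\beta_{w_j}$ lies in $\mathcal N$. For large $j$ we have $t/(1+\varepsilon_j)\ge t-\varepsilon$ and $M_t(\beta_j)>\Phi(t)-\varepsilon(t'-t)/2$. Subtracting $M_{t'}(\beta_j)\le\Phi(t')$ gives $d(\beta_j)\ge\bar\eta(t)-\varepsilon$.

Write $\theta+[D]=p^*\omega_0+dd^c\psi_D$. The $p^*\omega_0$-psh function $\psi_D+w_j$ is constant on the fibres of $p$, so it equals $w\circ p$ for some $w$. A curve contracted by $p$ has negative intersection with $D$, because $\beta$ is ample. So the exceptional locus lies in $\operatorname{supp}D$, and $p$ is an isomorphism over $\{w>-\infty\}$. Thus $w$ has the stated properties, with mass $d(\beta_j)$. ∎

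Fix $\varepsilon>0$ and put $t_i=c+i\varepsilon$. Let $1\le i\le l$ be the positive indices with $\bar\eta(t_i)>0$; possibly $l=0$. Let $w_i$ be given by Lemma 3 for $t=t_i$, and put $w_0=0$. Define, by descending induction,
$$W_l=w_l,\qquad W_{i-1}=\max\nolimits_1(W_i,\ w_{i-1}-C_{i-1}),$$
where the constants are chosen as follows.

Suppose $W_i$ has been constructed, with $i\ge1$. It is smooth outside its polar set, which is analytic. There $\omega_{W_i}>0$ and $f_{\omega_{W_i}}\ge t_i-\varepsilon$, by (P1). It is less singular than $w_i$. Among quasi-psh functions that are locally bounded off an analytic set, the less singular one has at least as much Monge–Ampère mass [BEGZ, Theorem 1.16]. Applying this on the fibres and integrating over $B$ gives
$$\mu_{\omega_{W_i}}(\{W_i>-\infty\})\ge\bar\eta(t_i)-\varepsilon .$$
Choose a compact set $S_i\subset\{W_i>-\infty\}$ of mass at least $\bar\eta(t_i)-2\varepsilon$, containing $S_{i+1}$ if $i<l$. Then take $C_{i-1}$ so large that $W_{i-1}=W_i$ near $S_i$.

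The resulting form $\omega^\varepsilon=\omega_{W_0}$ is smooth and Kähler on all of $Y$, and $f_{\omega^\varepsilon}\ge c$. It agrees with $\omega_{W_i}$ near $S_i$ for every $i$. Hence the tail function $T_\varepsilon(s)=\mu_{\omega^\varepsilon}\{f_{\omega^\varepsilon}>s\}$ satisfies
$$T_\varepsilon(s)\ge\bar\eta(s+2\varepsilon)-2\varepsilon\qquad(s\ge0).$$
Indeed, this is trivial for $s<c$. For $s\ge c$, use the index $i$ with $t_i-2\varepsilon\le s<t_i-\varepsilon$; if $i>l$, the right side is negative.

Both $T_\varepsilon$ and $\bar\eta$ have integral $a(L)$ over $(0,\infty)$, and $\bar\eta$ vanishes beyond $c'$. Therefore
$$\|T_\varepsilon-\bar\eta\|_{L^1}=2\int_0^{c'}(\bar\eta-T_\varepsilon)_+\,ds\le4\varepsilon(1+c').$$
It follows that, as $\varepsilon\to0$,
$$\int g(f_{\omega^\varepsilon})\,d\mu_{\omega^\varepsilon}\to\int g\,d\eta\quad\text{for every Lipschitz }g\text{ on }[c,\infty).\tag{11}$$
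This completes part 2.

### Parts 1 and 3

By (9) and (11), $\Phi_k\to\Phi$ pointwise. By Proposition 1, the supports of the $\eta_k$ are bounded above. We check that they stay away from $0$.

Take $\mathcal A$ ample on $B$, and $k_0$ with $L^{k_0}\otimes\pi^*\mathcal A^{-1}$ ample. Put $j=\lfloor k/(2k_0)\rfloor$. Apply Fujita vanishing to the ideal sheaf of one fibre. It shows that $E_k\otimes\mathcal A^{-j}$ is generically generated by global sections for large $k$. So every inclusion $F\subset E_k$ extends to an injection
$$F\oplus(\mathcal A^j)^{\oplus(r_k-\operatorname{rk}F)}\hookrightarrow E_k .$$
Thus, for $t\le m!\,h^0(\mathcal A^j)$, the maximum defining the section slopes is attained at $F=E_k$. This means that $\sigma_{r_k}(E_k)\ge m!\,h^0(\mathcal A^j)\ge c''k^m$, with $c''>0$.

So the $\eta_k=\Phi_k''$ are supported in a fixed compact subset of $(0,\infty)$, and they converge to $\Phi''=\eta$. This proves part 1 and the second equality in part 3.

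Given $\omega$, the volume form integrated in (1) does not depend on $\nu$. Choose $\nu$ proportional to it. The inner integral in (1) is then constant, and part 2 with $g=-\log$ gives
$$\log V(\omega)=\int\log f_\omega\,d\mu_\omega\le\int\log x\,d\eta .$$
Conversely, for fixed $\nu$, Jensen's inequality and (11) give
$$\log V(\omega^\varepsilon)\ge\int\log f_{\omega^\varepsilon}\,d\mu_{\omega^\varepsilon}\longrightarrow\int\log x\,d\eta .$$
This proves Theorem A. ∎

## 6. Proof of Theorem B

Put $t_*=\min\operatorname{supp}\eta$. We use Griffiths' formula (see [F20, §2]). A Griffiths positive metric on $E$ induces a Kähler form in $c_1(\mathcal O_{\mathbb P(E^*)}(1))$. Its horizontal part, at the point defined by a unit vector $e$, is $\langle\Theta e,e\rangle/2\pi$.

**Upper bound.** For large $k$, $Y$ embeds in $\mathbb P(E_k^*)$ over $B$, with $\mathcal O(1)|_Y=L^k$. Let $h$ be any Griffiths positive metric on $E_k$, and let $k\omega$ be the restriction to $Y$ of the induced Kähler form. By (4), restriction can only increase the horizontal part. So $k^m\omega_H^m\ge\Delta_h$, where $\Delta_h$ is the continuous positive integrand of $\mathrm{MAVol}_G(E_k,h)$.

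Choose $\nu$ with $\Delta_h\ge(1-\varepsilon)\big(\int_B\Delta_h\big)\nu$. By (10),
$$t_*\ge\min f_\omega\ge(1-\varepsilon)\,k^{-m}\,\mathrm{MAVol}_G(E_k,h).$$
Thus $\mathrm{MAVol}_G(E_k)\le t_*k^m$.

**Lower bound.** Let $0<t<t_*$. On $[0,t_*]$ we have $\Phi(s)=a(L)-s$, so $M_t(c_1(L))=\Phi(t)>0$. Apply Proposition 2 to $(Y,\omega_0,\pi)$, and put $\beta_j=\beta_{w_j}$. Then $M_t(\beta_j)\to a(L)-t$, while $M_{t_*}(\beta_j)\le a(L)-t_*$. Hence $\liminf d(\beta_j)\ge1$, and therefore $\liminf\beta_j^N\ge L^N$.

Suppose the second alternative of Proposition 2 holds at a point $x$. Then there is a rational $\gamma>0$ such that $w_j\le\gamma\log|z-x|^2+O(1)$ near $x$ for each large $j$. Let $D_x$ be the exceptional divisor of the blow-up of $x$. Decrease $\gamma$ so that $L-\gamma D_x$ is ample. On a common resolution, $(L-\gamma D_x)-\beta_j$ is effective. Both classes are nef, so $\beta_j^N\le L^N-\gamma^N$, a contradiction.

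So the $w_j$ are smooth, and $\omega=\omega_{w_j}$ satisfies $f_\omega\ge t/(1+\varepsilon_j)$ on all of $Y$. Consider the associated $L^2$-metric on $E_k$. The theorem of Ma–Zhang [MZ] (see [F20, Theorem 3.1]) gives, uniformly in $b$ and in unit vectors $e\in E_{k,b}$,
$$\frac{\langle\Theta e,e\rangle}{2\pi k}=\int_{X_b}\omega_H\,|e|^2\,d\mu_{\omega,b}+O(1/k).$$
By concavity of $\det^{1/m}$, the $m$-th power of this form is at least $(\min f_\omega-O(1/k))\,\nu$. Hence
$$\liminf_k k^{-m}\,\mathrm{MAVol}_G(E_k)\ge t/(1+\varepsilon_j).$$
Let $j\to\infty$ and then $t\to t_*$. ∎

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* The inequality $V(L)\le a(L)=L^N/(\Gamma v)$ follows from Theorem A, (10) and Jensen's inequality.

The form
$$\kappa_\omega=\int_{X_b}\omega_H\,d\mu_{\omega,b}=\frac{\pi_*(\omega^{n+1})}{(n+1)v}$$
is Kähler and represents $\kappa$. Take $\nu=\kappa_\omega^m/\kappa^m$. Let $\lambda_1,\dots,\lambda_m>0$ be the eigenvalues of $\omega_H$ relative to $\kappa_\omega$. Then $f_\omega=\kappa^m\prod\lambda_i$, and $\sum\lambda_i$ has mean $m$ on each fibre. So
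$$V(\omega)=\kappa^m\int_B\exp\Big(-\int_{X_b}\sum_i(\lambda_i-1-\log\lambda_i)\,d\mu_{\omega,b}\Big)d\nu\le\kappa^m.\tag{12}$$

Suppose that $c_1(L)-\pi^*\kappa$ is nef. Then $c_1(L)-s\pi^*\kappa$ is a Kähler class for $0<s<1$. So some $\omega$ dominates $s\pi^*\kappa_{\omega_0}$, and for it $V(\omega)\ge s^m\kappa^m$. Thus $V(L)=\kappa^m$.

Conversely, suppose $V(\omega_j)\to\kappa^m$. For each $j$ use the volume form $\kappa_{\omega_j}^m/\kappa^m$, and write $\mu_j=\mu_{\omega_j}$. By (12) and Chebyshev's inequality,
$$\mu_j\{\max_i|\lambda_i-1|>\delta\}\to0\quad\text{for every }\delta>0.\tag{13}$$

We now use Theorem A to control the large eigenvalues. By homogeneity, the conclusions about $\eta$ and $V$ apply to the ample rational class $L'=c_1(L)+\pi^*\kappa$. Let $\eta'$ be its measure. The forms $\omega_j+\pi^*\kappa_{\omega_j}$ have the same measures $\mu_j$, and their horizontal determinants are
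$$f'_j=\kappa^m\prod_i(\lambda_i+1).$$
Put $\tau=2^m\kappa^m$. By part 2 of Theorem A and (13),
$$\int(\tau-x)_+\,d\eta'\le\int(\tau-f'_j)_+\,d\mu_j\to0 .$$
So $\eta'$ is supported in $[\tau,\infty)$. On the other hand, part 3 and (12), applied to $L'$, give
$$\exp\int\log x\,d\eta'=V(L')\le(2\kappa)^m=\tau .$$
Hence $\eta'=\delta_\tau$. By (10), $\int f'_j\,d\mu_j=\tau$ for all $j$. Consequently
$$\int|f'_j-\tau|\,d\mu_j=2\int(\tau-f'_j)_+\,d\mu_j\to0.\tag{14}$$

Fix a rational $s\in[0,1)$. The form $\alpha_j=\omega_j-s\pi^*\kappa_{\omega_j}$ is positive outside $Y_j=\{\min_i\lambda_i\le s\}$. By (13) and (14),
$$\int_{Y_j}|\alpha_j^N|=\Gamma v\,\kappa^m\int_{Y_j}\prod_i|\lambda_i-s|\,d\mu_j\le\Gamma v\int_{Y_j}f'_j\,d\mu_j\to0 .$$
Demailly's holomorphic Morse inequalities (see [MM, §1.7]) bound the asymptotic cohomology $\hat h^i$ of $[\alpha_j]$ by the integral of $|\alpha_j^N|$ over the set where $\alpha_j$ has index $i$. Therefore
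$$\hat h^i\big(c_1(L)-s\pi^*\kappa\big)=0\qquad(i\ge1).$$
By continuity of $\hat h^i$, this holds for all real $s\in[0,1)$. By homogeneity, it also holds for $c_1(L)-s\pi^*\kappa-\varepsilon c_1(L)$ when $\varepsilon\ge0$ is small.

The theorem of de Fernex–Küronya–Lazarsfeld [dFKL, Theorem 4.1] states that a divisor $D$ is ample if, for some very ample $A$, one has $\hat h^i(D-\varepsilon A)=0$ for all $i\ge1$ and all small $\varepsilon\ge0$. So $c_1(L)-s\pi^*\kappa$ is ample for every rational $s\in[0,1)$. Hence $c_1(L)-\pi^*\kappa$ is nef. ∎

*Proof of Corollary D.* Let $h$ be a dual Nakano positive metric on $F$, and let $\omega$ be the induced Kähler form on $\mathbb P(F^*)$. For an orthonormal basis $e_1,\dots,e_r$ of $F_b$, Fischer's inequality for positive block matrices gives
$$\det\Theta^T\le\prod_{i=1}^r\det\langle\Theta e_i,e_i\rangle .$$
Take logarithms, average over all orthonormal bases, and use Griffiths' formula. This yields $\mathrm{MAVol}(F,h)\le V(\omega)$.

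Here $v=1$, $n=r-1$ and $\kappa=c_1(F)/r$, so Theorem C gives the stated bound. If $\mathrm{MAVol}(F)=\kappa^m$, Theorem C also shows that $c_1(\mathcal O(1))-\pi^*c_1(F)/r$ is nef. Then $S^rF\otimes(\det F)^{-1}$ is nef with vanishing real first Chern class, so it is numerically flat. This is the definition of numerical projective flatness. ∎

## 8. Complement: the complete expansion

**Proposition 4.** For fixed $\omega$ and a fixed relative volume form, $k^{-m}\mathrm{MAVol}(E_k,h_k)$ has a complete asymptotic expansion $V(\omega)+V_1k^{-1}+V_2k^{-2}+\cdots$.

*Proof.* Work in local coordinates on $B$. Transposing the whole block matrix shows that the determinant in question is that of $T_k=(\Theta_{j\bar\imath}/2\pi k)_{i,j}$, acting on $H^0(X_b,L^k\otimes\mathbb C^m)$. By [MZ], $T_k$ is a Toeplitz operator with positive principal symbol, locally uniformly in $b$.

Toeplitz operators form an algebra in which principal symbols multiply, and their traces have complete expansions $k^n(c_0+c_1k^{-1}+\cdots)$. Both facts hold uniformly in compact families [MM, Chapters 4 and 7]. By the Neumann series, $(1-s+sT_k)^{-1}$ is a Toeplitz operator, uniformly in $s\in[0,1]$. Hence
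$$\log\det T_k=\int_0^1\operatorname{tr}\big[(T_k-1)(1-s+sT_k)^{-1}\big]\,ds$$
has such an expansion. Divide by the polynomial $r_k$, exponentiate, and integrate over $B$. The leading term is given by (1). ∎
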